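\documentclass[11pt,reqno,oneside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ret}{Ret}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\setlist[enumerate]{label={\normalfont(\arabic*)},topsep=1pt,itemsep=1pt,leftmargin=35pt}

\title{Noether's Bound and Solutions to the Yang--Baxter Equation}
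\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a finite group $G$ acts on a Koszul Artin--Schelter regular algebra $A$ in characteristic zero. We show that the degrees of the generators of $A^G$ cannot be bounded in terms of $G$, even when $|G|=2$. Our examples are structure algebras of involutive solutions to the Yang--Baxter equation, built recursively from Dehornoy's finite quotient groups. We also find the exact bound for diagonal actions of abelian $p$-groups when the solution is multipermutation, and we show that the left and right Hilbert ideals of an action can have different saturation degrees. The last result answers a question of Kirkman--Won--Zhang.
\end{abstract}

\maketitle

\section{Introduction}

Noether's bound is one of the basic results of classical invariant theory. It states that, if a finite group $G$ acts linearly on a polynomial ring $A$ in characteristic zero, then the invariant ring $A^G$ is generated in degrees at most $|G|$, however many variables $A$ has, \cite{noether}. Writing $\beta(A^G)$ for the largest degree of a minimal generator, we therefore have $\beta(A^G)\leq |G|$. When the characteristic divides $|G|$ there is no bound in terms of $G$ alone, \cite{richman}, although Symonds has given one which also involves the number of variables, \cite{symonds}.

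An open problem in noncommutative invariant theory is to determine what remains of Noether's bound when $A$ is replaced by an Artin--Schelter (AS) regular algebra. Kirkman--Won--Zhang \cite{kwz} study this problem systematically. In \cite[Question 0.4]{kwz} they propose three quantities on which a bound might depend: the order of the group, the global dimension of $A$, and the Castelnuovo--Mumford regularity of $A$. They also show that $\beta(A^G)$ is unbounded when $|G|=2$ and $A$ ranges over all AS regular algebras on two generators, \cite[Example 3.6]{kwz}.

That example does not settle the matter for the closest analogues of polynomial rings, namely the Koszul AS regular algebras, whose regularity is zero. Here the known departures from Noether's bound are mild. The largest value of $\beta(A^G)/|G|$ of which we are aware is $3/2$, found by Ferraro--Kirkman--Moore--Peng for cyclic groups acting on $\Bbbk_{-1}[x_1,x_2]$, \cite{fkmp}. In the other direction, $\beta(A^G)\leq 2|G|+n$ when $A=\Bbbk_{-1}[x_1,\dots,x_n]$, \cite[Theorem 0.7]{kwz}, and Noether's bound holds without change for exterior algebras, \cite{gandini}. We show that these results are not representative. For Koszul AS regular algebras there is no bound depending only on $G$, and no bound of the form $C|G|+C'(A)$ with $C$ an absolute constant.

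Our starting point is a recent idea of Crawford \cite{crawford}. A finite, nondegenerate, involutive solution to the set-theoretic Yang--Baxter equation, or equivalently a finite \emph{cycle set} $X$, has a \emph{structure monoid} $M(X)$. The corresponding \emph{structure algebra} $\Bbbk M(X)$ is very well behaved, by the following theorem of Gateva-Ivanova--Van den Bergh.

\begin{theorem}[{\cite{gateva}}] \label{thm:GV}
If $X$ is a cycle set of size $n$, then $\Bbbk M(X)$ is a noetherian domain which is Koszul and AS regular of global dimension $n$, with Hilbert series $1/(1-t)^n$.
\end{theorem}

Crawford grades $\Bbbk M(X)$ by the finite quotients of $M(X)$ constructed by Dehornoy \cite{dehornoy}, and reads off the invariants using the \emph{$I$-structure}, a bijection $\nu:\NN^X\to M(X)$. For those gradings the invariant ring is a polynomial ring. We use the same two tools to make the invariant ring as complicated as possible. If $\chi$ is a homomorphism from $M(X)$ to an abelian group, then the invariants of the resulting grading are governed by the zeros of the map $\chi\circ\nu$ on $\NN^X$. This map need not be additive. By taking a Dehornoy quotient of one cycle set as the fibre of the next, we show that it can be an arbitrary polynomial.

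\subsection{Main results}

We work over an algebraically closed field $\Bbbk$ of characteristic zero, and all actions are by graded automorphisms. Our first result shows that Noether's bound can fail by an arbitrarily large factor, for infinitely many groups acting on a single algebra.

\begin{theorem}[{Theorem \ref{thm:Cyclic} and Corollary \ref{cor:AllGroups}}] \label{thm:Intro1}
Let $C\geq 1$.
\begin{enumerate}
\item There is a structure algebra $A$ such that, for every odd $m\geq 1$, the cyclic group $G$ of order $2m$ acts faithfully on $A$ with $\beta(A^G)>C|G|$.
\item Every nontrivial finite group $G$ acts faithfully on some structure algebra $A$ with $\beta(A^G)>C|G|$.
\end{enumerate}
In both cases, $A^G$ is not even a finitely generated left or right module over the subalgebra generated by the invariants of degree at most $C|G|$.
\end{theorem}

The final statement has no commutative counterpart in any characteristic, because a linear form $x$ is a root of $\prod_{g\in G}(T-gx)$.

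The solutions in Theorem \ref{thm:Intro1} are multipermutation solutions, meaning that repeated retraction makes them trivial. We say that $X$ has \emph{depth at most $d$} if its $(d-1)$st retraction is trivial; see Definition \ref{defn:Depth}. An action on $\Bbbk M(X)$ is \emph{diagonal} if every $x\in X$ is an eigenvector. For diagonal actions of abelian $p$-groups, we show that the depth controls the failure of Noether's bound exactly.

\begin{theorem}[{Theorem \ref{thm:Sharp}}] \label{thm:Intro2}
Let $G=\ZZ/q_1\times\dots\times\ZZ/q_r$ be a nontrivial abelian $p$-group and let $d\geq 1$. The maximum of $\beta(A^G)$, over all diagonal actions of $G$ on structure algebras $A$ of cycle sets of depth at most $d$, is
\begin{align*}
1+d\sum_{i=1}^r(q_i-1).
\end{align*}
\end{theorem}

When $d=1$ the algebra is a polynomial ring, and this is Olson's formula for the Davenport constant, \cite{olson}. When $G$ is not a $p$-group, the maximum can grow faster than any linear function of $d$; see Example \ref{ex:Composite}.

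The main tool used in \cite{kwz} to bound $\beta(A^G)$ is the \emph{saturation degree} $\tau_G(A)$ of the left ideal $A(A^G)_{\geq 1}$. There is also a right-hand version $\tau^{\op}_G(A)$, and \cite[Question 6.1]{kwz} asks whether the two always agree. We show that they do not.

\begin{theorem}[{Theorem \ref{thm:LeftRight}}] \label{thm:Intro3}
There is a structure algebra $A$ of global dimension $4$ such that, for every $m\geq 1$ not divisible by $3$, an abelian group $G$ of order $3m^2$ acts faithfully on $A$ with
\begin{align*}
\tau_G(A)=4m \quad\text{and}\quad \tau^{\op}_G(A)=5m-1.
\end{align*}
\end{theorem}

The final section contains some examples. One of these shows that, for $|G|=2$, any bound valid for Koszul AS regular algebras of global dimension $n$ must grow at least logarithmically in $n$. We do not determine the true rate of growth in $n$.

\section{Preliminaries} \label{sec:Preliminaries}

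Throughout, $\NN^X$ denotes the free abelian monoid on a finite set $X$, written additively. For $a\in\NN^X$ we write $a=\sum_x a_x x$ and $|a|=\sum_x a_x$. We write $b\leq a$ if $b_x\leq a_x$ for all $x$, and $b<a$ if in addition $b\neq a$. A map of sets $X\to Y$ is extended additively to $\NN^X\to\NN^Y$ without change of notation.

\subsection{Degree bounds}

Let $A$ be a connected graded algebra on which a finite group $G$ acts, and put $R=A^G$. If $V$ is a graded vector space, write $\deg V=\sup\{i\mid V_i\neq 0\}$.

\begin{defn}[{\cite[Section 1]{kwz}}]
We set
\begin{align*}
\beta(R)=\deg\big(R_{\geq 1}/R_{\geq 1}^2\big),\qquad
\tau_G(A)=1+\deg\big(A/AR_{\geq 1}\big),\qquad
\tau^{\op}_G(A)=1+\deg\big(A/R_{\geq 1}A\big).
\end{align*}
The last two are the \emph{left} and \emph{right saturation degrees} of the action.
\end{defn}

AS regularity enters only through Theorem \ref{thm:GV}, so we refer to \cite[Definition 0.2]{kwz} for its definition.

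\subsection{Cycle sets and \texorpdfstring{$I$}{I}-structures}

All cycle sets in this paper are finite and nonempty.

\begin{defn}
A \emph{cycle set} is a set $X$ with a binary operation $*$ such that each map $\psi_x:y\mapsto x*y$ is bijective and
\begin{align*}
(x*y)*(x*z)=(y*x)*(y*z)\quad\text{for all }x,y,z\in X.
\end{align*}
It is \emph{trivial} if $x*y=y$ for all $x,y$. Its \emph{structure monoid} is
\begin{align*}
M(X)=\langle\, X\mid x(x*y)=y(y*x)\text{ for } x,y\in X\,\rangle.
\end{align*}
\end{defn}

By \cite{rump2005}, finite cycle sets correspond to finite, nondegenerate, involutive solutions to the Yang--Baxter equation. We write $\ell(s)$ for the length of $s\in M(X)$, and we grade $\Bbbk M(X)$ by length.

The relation $x\sim y$ defined by $\psi_x=\psi_y$ is a congruence on $X$, and the quotient is a cycle set $\Ret(X)$, called the \emph{retraction} of $X$, \cite{ess,rump2005}. A surjective morphism of cycle sets $X\to Y$ sends elements with the same $\psi$ to elements with the same $\psi$, so it induces a surjective morphism $\Ret(X)\to\Ret(Y)$.

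\begin{defn} \label{defn:Depth}
Let $d\geq 1$. A cycle set $X$ has \emph{depth at most $d$} if $\Ret^{d-1}(X)$ is trivial.
\end{defn}

Recall that $X$ is \emph{multipermutation of level at most $m$} if $\Ret^m(X)$ is a single point. Depth at most $d$ implies level at most $d$, and level at most $m$ implies depth at most $m+1$.

The following result goes back to \cite{gateva}. We state it in the form given by Dehornoy.

\begin{proposition}[{\cite[Proposition 4.2 and Lemma 4.5]{dehornoy}}] \label{prop:IStructure}
Let $X$ be a cycle set. There are a bijection $\nu:\NN^X\to M(X)$ and permutations $\psi_a\in\Sym(X)$ for $a\in\NN^X$, extending the permutations $\psi_x$, such that $\nu(0)=1$, $\psi_0=\id$, $\nu(x)=x$ for $x\in X$, and
\begin{align}
\nu(a+b)=\nu(a)\,\nu(\psi_a(b)),\qquad \psi_{a+b}=\psi_{\psi_a(b)}\circ\psi_a \label{eqn:IStructure}
\end{align}
for all $a,b\in\NN^X$.
\end{proposition}

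We record three consequences of \eqref{eqn:IStructure}. First, $\ell(\nu(a))=|a|$. Second,
\begin{align}
\nu(a)\nu(b)=\nu\big(a+\psi_a^{-1}(b)\big), \label{eqn:Product}
\end{align}
so the left divisors of $\nu(a)$ are precisely the elements $\nu(b)$ with $b\leq a$. Third, the rule $x\cdot\nu(a)=\psi_a(x)$ defines a right action of $M(X)$ on $X$, and hence on $\NN^X$.

\subsection{Dehornoy quotient groups}

\begin{proposition}[{\cite[Proposition 5.2 and Lemmas 5.4, 5.5]{dehornoy}}] \label{prop:Dehornoy}
Let $X$ be a cycle set. There is an integer $c\geq 1$, called a \emph{class} of $X$, such that $\psi_{cx}=\id$ for all $x\in X$. For each positive multiple $e$ of $c$, the quotient $D_e(X)$ of $M(X)$ by the relations $\nu(ex)=1$, for $x\in X$, is a group of order $e^{|X|}$.
\end{proposition}

For such an $e$, equation \eqref{eqn:IStructure} gives
\begin{align}
\psi_{ex}=\id,\qquad \nu(ex)=\nu(cx)^{e/c},\qquad \nu(a+ex)=\nu(ex)\nu(a). \label{eqn:Periodic}
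\end{align}
Thus $\nu$ induces a surjection $(\ZZ/e)^X\to D_e(X)$, which is a bijection by counting. Moreover, the right action of $M(X)$ on $X$ factors through $D_e(X)$, and there is a natural surjection $D_{je}(X)\to D_e(X)$ for each $j\geq 1$.

The next lemma is a finite version of the fact, proved in \cite{gateva}, that the group of fractions of $M(X)$ is torsion-free.

\begin{lemma} \label{lem:Torsion}
Let $e$ be a multiple of a class of $X$ and let $j\geq 1$. If $w\in D_{je}(X)$ satisfies $w^j=1$, then $w$ has trivial image in $D_e(X)$.
\end{lemma}
\begin{proof}
Choose $a\in\NN^X$ such that $\nu(a)$ represents $w$, and put $\sigma=\psi_a^{-1}$. Since $w^j$ acts trivially on $X$, we have $\sigma^j=\id$. By \eqref{eqn:Product}, $\nu(a)^j=\nu(a+\sigma a+\dots+\sigma^{j-1}a)$, and so
\begin{align*}
a+\sigma a+\dots+\sigma^{j-1}a\equiv 0 \pmod{je}.
\end{align*}
Let $O\subseteq X$ be an orbit of $\sigma$, so that $|O|$ divides $j$. Each coordinate of the left hand side indexed by $O$ equals $\frac{j}{|O|}\sum_{x\in O}a_x$. It follows that $\sum_{x\in O}a_x\equiv 0\pmod e$.

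The image of $1-\sigma$ on $(\ZZ/e)^X$ consists of the vectors whose sum over every orbit is zero. Hence there exists $b\in\NN^X$ with $a+\sigma b\equiv b\pmod e$. By \eqref{eqn:Product}, this says that $\nu(a)\nu(b)=\nu(b)$ in the group $D_e(X)$, so $\nu(a)=1$ there.
\end{proof}

\subsection{Diagonal actions}

Let $G$ be a finite abelian group, written additively, and identify $G$ with its character group. A diagonal action of $G$ on $A=\Bbbk M(X)$ is then the same thing as a monoid homomorphism $\chi:M(X)\to G$, which sends a monomial to the character by which $G$ acts on it. The action is faithful if and only if $\chi$ is surjective, and $A^G$ has basis $\chi^{-1}(0)$. We call
\begin{align*}
f=\chi\circ\nu:\NN^X\to G
\end{align*}
the \emph{weight map} of the action.

\begin{defn}
Let $f:\NN^X\to G$ be a map with $f(0)=0$. We call $a\in\NN^X$ \emph{zero-free} if $f(b)\neq 0$ whenever $0<b\leq a$. We call $a\neq 0$ a \emph{minimal zero} if $f(a)=0$ and $f(b)\neq 0$ whenever $0<b<a$.
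\end{defn}

For polynomial rings, the next lemma is the familiar translation of Noether's bound into a zero-sum problem; see \cite{schmid}.

\begin{lemma} \label{lem:Dictionary}
Let $f$ be the weight map of a diagonal action of $G$ on $A=\Bbbk M(X)$.
\begin{enumerate}
\item $\beta(A^G)$ is the maximum of $|a|$ over all minimal zeros $a$.
\item $\tau^{\op}_G(A)-1$ is the maximum of $|a|$ over all zero-free $a$.
\item $\tau_G(A)-1$ is the maximum of $|a|$ over all $a$ such that $f(b)\neq f(a)$ whenever $b<a$.
\end{enumerate}
In particular, $\beta(A^G)\leq\tau^{\op}_G(A)$.
\end{lemma}
\begin{proof}
Put $R=A^G$. The spaces $R_{\geq 1}^2$, $R_{\geq 1}A$ and $AR_{\geq 1}$ are spanned by elements of $M(X)$. The factorisations of $\nu(a)$ in $M(X)$ are $\nu(a)=\nu(b)s$ with $b\leq a$, and in such a factorisation the factors have weights $f(b)$ and $f(a)-f(b)$. The three statements follow. For the last one, note that if $a$ is a minimal zero and $x\in X$ satisfies $x\leq a$, then $a-x$ is zero-free.
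\end{proof}

\subsection{Polynomial maps}

Given $f:\NN^X\to G$ and $x\in X$, define $(\partial_xf)(a)=f(a+x)-f(a)$. These operators commute, and we write $\partial^u=\prod_x\partial_x^{u_x}$ for $u\in\NN^X$. We say that $f$ has \emph{degree at most $d$} if $\partial^uf=0$ whenever $|u|=d+1$.

We shall use two kinds of example. The reduction modulo $q$ of an integer polynomial of degree at most $d$ has degree at most $d$ in this sense. Also, if $q>1$ is a power of a prime $p$, then the map
\begin{align}
f_q:\NN\to\ZZ/p,\qquad f_q(k)=\begin{cases}0&\text{if } q\mid k,\\ 1&\text{otherwise}\end{cases} \label{eqn:fq}
\end{align}
has degree at most $q-1$, because $\partial^qf_q(k)=f_q(k+q)-f_q(k)$ in characteristic $p$.

\section{Weight maps and polynomial maps}

In this section $G$ is a finite abelian group. We show that weight maps in depth $d$ have degree at most $d$, and that every map of degree at most $d$ which vanishes at $0$ is the restriction of such a weight map. Both directions use the following condition, which interpolates between the two notions.

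\begin{defn}
Let $X$ be a cycle set and let $j\geq 1$. A map $f:\NN^X\to G$ is \emph{$j$-equivariant} if
\begin{align*}
\partial^uf(a)=\partial^{\psi_a(u)}f(0)\quad\text{for all } a,u\in\NN^X\text{ with }|u|=j.
\end{align*}
\end{defn}

\begin{lemma} \label{lem:Equivariant}
Let $f:\NN^X\to G$ satisfy $f(0)=0$, and write $h(u)=\partial^uf(0)$.
\begin{enumerate}
\item The map $f$ is $1$-equivariant if and only if it is a weight map.
\item If $X$ is trivial, then $f$ is $d$-equivariant if and only if it has degree at most $d$.
\item If $f$ is $j$-equivariant, then it is $(j+1)$-equivariant, and
\begin{align}
h(u+x)=h(\psi_x(u))-h(u)\quad\text{for } |u|=j \text{ and } x\in X. \label{eqn:Recursion}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $\chi=f\circ\nu^{-1}$. The condition $f(a+x)-f(a)=f(\psi_a(x))$ says that $\chi(sy)=\chi(s)+\chi(y)$ for $s=\nu(a)$ and $y=\psi_a(x)$. Every pair $(s,y)\in M(X)\times X$ has this form, so the condition holds if and only if $\chi$ is a homomorphism.

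(2) Here $\psi_a=\id$ for all $a$, so both conditions say that $\partial^uf$ is constant whenever $|u|=d$.

(3) If $|u|=j$, then \eqref{eqn:IStructure} gives
\begin{align*}
\partial^{u+x}f(a)=\partial^uf(a+x)-\partial^uf(a)=h\big(\psi_{\psi_a(x)}\psi_a(u)\big)-h\big(\psi_a(u)\big).
\end{align*}
Taking $a=0$ gives \eqref{eqn:Recursion}. For general $a$, equation \eqref{eqn:Recursion} then shows that the right hand side is $h(\psi_a(u+x))$.
\end{proof}

\begin{proposition} \label{prop:Polynomial}
If $X$ has depth at most $d$, then every weight map $f:\NN^X\to G$ has degree at most $d$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:Equivariant}, $f$ is $j$-equivariant for all $j\geq 1$. We claim that $h(x_1+\dots+x_j)$ depends only on the images of $x_1,\dots,x_j$ in $\Ret^{j-1}(X)$. This is clear for $j=1$, so assume it for some $j$.

Suppose that $x,x'\in X$ have the same image in $\Ret^j(X)$. Then, for each $y\in X$, the elements $x*y$ and $x'*y$ have the same image in $\Ret^{j-1}(X)$. If $|u|=j$, then $h(\psi_x(u))=h(\psi_{x'}(u))$ by the inductive hypothesis, and so $h(u+x)=h(u+x')$ by \eqref{eqn:Recursion}. Changing one summand at a time proves the claim for $j+1$.

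Now take $j=d$. Since $\Ret^{d-1}(X)$ is trivial, $x*y$ and $y$ have the same image there. Hence \eqref{eqn:Recursion} shows that $h(v)=0$ whenever $|v|=d+1$. As $f$ is $(d+1)$-equivariant, it follows that $\partial^vf=0$ for all such $v$.
\end{proof}

For the converse, we lower the order of equivariance one step at a time by enlarging the cycle set. The new cycle set is an extension of the kind studied in \cite{vendramin}, with a Dehornoy quotient as its fibre. The third step of the proof is a form of Shapiro's lemma.

\begin{proposition} \label{prop:Step}
Let $Y$ be a cycle set of depth at most $d$, let $j\geq 1$, and let $f:\NN^Y\to G$ be $(j+1)$-equivariant. Then there exist a cycle set $X$ of depth at most $d+1$, an injective map of sets $\iota:Y\to X$, and a $j$-equivariant map $\widetilde f:\NN^X\to G$ such that $\widetilde f\circ\iota=f$ on $\NN^Y$.
\end{proposition}
\begin{proof}
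Throughout the proof, $\nu$ denotes the $I$-structure of $Y$.

\emph{Step 1: a cocycle.} For $u\in\NN^Y$ with $|u|=j$ and $a\in\NN^Y$, define
\begin{align*}
\gamma(u,\nu(a))=\partial^uf(a)-\partial^uf(0).
\end{align*}
We claim that
\begin{align}
\gamma(u,ss')=\gamma(u,s)+\gamma(u\cdot s,s')\quad\text{for all } s,s'\in M(Y). \label{eqn:Cocycle}
\end{align}
By induction on $\ell(s')$, it suffices to treat $s'\in Y$. Write $s=\nu(a)$ and $s'=\psi_a(y)$, so that $ss'=\nu(a+y)$. Since $f$ is $(j+1)$-equivariant,
\begin{align*}
\gamma(u,ss')-\gamma(u,s)=\partial^{u+y}f(a)=\partial^{\,u\cdot s+s'}f(0)=\gamma(u\cdot s,s'),
\end{align*}
as claimed.

Let $c$ be a class of $Y$ and put $e=c|G|$. For $y\in Y$, the element $\nu(cy)$ acts trivially on $Y$, so \eqref{eqn:Periodic} and \eqref{eqn:Cocycle} give $\gamma(u,\nu(ey))=|G|\,\gamma(u,\nu(cy))=0$. Applying the same two equations again gives $\gamma(u,\nu(a+ey))=\gamma(u,\nu(a))$. Therefore $\gamma(u,s)$ depends only on the image of $s$ in $D_e(Y)$.

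Now set $D=D_{je}(Y)$ and write $\overline s$ for the image of $s\in M(Y)$ in $D$. By the previous paragraph, $\gamma(u,w)$ is defined for $w\in D$, it satisfies \eqref{eqn:Cocycle}, and it vanishes when $w$ has trivial image in $D_e(Y)$.

\emph{Step 2: the cycle set.} Let $X=Y\times D$, let $\pi:X\to Y$ be the projection, and let $\iota(y)=(y,1)$. The group $D$ acts freely on $X$ by $(y,v)\cdot w=(y\cdot w,vw)$, and $\pi$ is equivariant. Define
\begin{align*}
x*x'=x'\cdot\overline{\pi(x)}.
\end{align*}
Then $\pi(x*x')=\pi(x)*\pi(x')$. If $y=\pi(x)$ and $y'=\pi(x')$, then
\begin{align*}
(x*x')*(x*x'')=x''\cdot\overline{y\,(y*y')},
\end{align*}
which is symmetric in $x$ and $x'$ by the relations of $M(Y)$. Thus $X$ is a cycle set. Induction on $|a|$, using \eqref{eqn:IStructure} for both $X$ and $Y$, shows that
\begin{align}
\psi_a(x)=x\cdot\overline{\nu(\pi a)}\quad\text{for } a\in\NN^X \text{ and } x\in X. \label{eqn:PsiUpstairs}
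\end{align}

Since $\psi_x$ depends only on $\pi(x)$, the morphism $X\to\Ret(X)$ factors through $Y$. Hence $\Ret^d(X)$ is a quotient of the trivial cycle set $\Ret^{d-1}(Y)$, and $X$ has depth at most $d+1$.

\emph{Step 3: trivialising the cocycle.} Let $U=\{u\in\NN^X\mid |u|=j\}$, and let $S\leq D$ be the stabiliser of some $u\in U$. The coordinates of $u$ are constant on the orbits of $S$ in $X$, and these orbits all have size $|S|$. Hence $|S|$ divides $j$. By Lemma \ref{lem:Torsion}, $S$ has trivial image in $D_e(Y)$, and so
\begin{align}
\gamma(\pi u,w)=0\quad\text{whenever } u\cdot w=u. \label{eqn:Stabiliser}
\end{align}

If $u\in U$ is supported on $Y\times\{1\}$, then $u\cdot w$ is supported on $Y\times\{w\}$. We may therefore choose a set $U_0$ of representatives for the orbits of $D$ in $U$ which contains every element of $U$ supported on $\iota(Y)$. Define $\theta:U\to G$ by
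\begin{align*}
\theta(u_0\cdot w)=\partial^{\pi u_0}f(0)+\gamma(\pi u_0,w)\quad\text{for } u_0\in U_0 \text{ and } w\in D.
\end{align*}
This is well-defined by \eqref{eqn:Cocycle} and \eqref{eqn:Stabiliser}, and \eqref{eqn:Cocycle} also gives
\begin{align}
\theta(u\cdot w)=\theta(u)+\gamma(\pi u,w)\quad\text{for all } u\in U \text{ and } w\in D. \label{eqn:Coboundary}
\end{align}

\emph{Step 4: the map.} Write $\binom au=\prod_{x\in X}\binom{a_x}{u_x}$ and define
\begin{align*}
\widetilde f(a)=f(\pi a)+\sum_{u\in U}\binom au\big(\theta(u)-\partial^{\pi u}f(0)\big).
\end{align*}
Suppose that $a$ is supported on $\iota(Y)$. If $\binom au\neq 0$ then $u\leq a$, so $u\in U_0$ and $\theta(u)=\partial^{\pi u}f(0)$. Hence the sum vanishes, and $\widetilde f\circ\iota=f$.

For $u,v\in U$, the operator $\partial^u$ sends the function $a\mapsto\binom av$ to the constant $1$ if $u=v$, and to $0$ otherwise. Using \eqref{eqn:Coboundary} and \eqref{eqn:PsiUpstairs}, we find that
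\begin{align*}
\partial^u\widetilde f(a)=\partial^{\pi u}f(\pi a)+\theta(u)-\partial^{\pi u}f(0)=\theta(u)+\gamma\big(\pi u,\overline{\nu(\pi a)}\big)=\theta(\psi_a(u)).
\end{align*}
In particular $\partial^u\widetilde f(0)=\theta(u)$, and so $\widetilde f$ is $j$-equivariant.
\end{proof}

\begin{theorem} \label{thm:Universal}
Let $Y$ be a finite nonempty set, let $d\geq 1$, and let $f:\NN^Y\to G$ be a map of degree at most $d$ with $f(0)=0$. Then there exist a cycle set $X$ of depth at most $d$, containing $Y$ as a subset, and a homomorphism $\chi:M(X)\to G$ such that
\begin{align*}
\chi(\nu(a))=f(a)\quad\text{for all } a\in\NN^Y.
\end{align*}
\end{theorem}
\begin{proof}
Give $Y$ the trivial cycle set structure, which has depth at most $1$. By Lemma \ref{lem:Equivariant} (2), $f$ is $d$-equivariant. Applying Proposition \ref{prop:Step} with $j=d-1,d-2,\dots,1$ in turn produces a cycle set $X$ of depth at most $d$ and a $1$-equivariant map on $\NN^X$ which extends $f$. This is a weight map by Lemma \ref{lem:Equivariant} (1).
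\end{proof}

We stress that $Y$ need not be closed under the operation of $X$. What matters is that $b\leq a\in\NN^Y$ implies $b\in\NN^Y$, so every minimal zero of $f$ is a minimal zero of $\chi\circ\nu$.

\section{There is no Noether bound for structure algebras}

We can now prove Theorem \ref{thm:Intro1}. Its first part is the case $p=2$ of the following result.

\begin{theorem} \label{thm:Cyclic}
Let $p$ be a prime and let $C\geq 1$. There is a structure algebra $A$ with the following property. For each $m\geq 1$ coprime to $p$, the cyclic group $G$ of order $pm$ acts faithfully and diagonally on $A$ in such a way that $A^G$ is not a finitely generated left or right module over the subalgebra generated by the invariants of degree at most $C|G|$. In particular, $\beta(A^G)>C|G|$.
\end{theorem}
\begin{proof}
Choose a power $q$ of $p$ with $q>Cp$. Apply Theorem \ref{thm:Universal} to $Y=\{x\}$ and the map $f_q$ from \eqref{eqn:fq}. We obtain a cycle set $X$ containing $x$ and a homomorphism $\chi:M(X)\to\ZZ/p$ with $\chi(\nu(kx))=f_q(k)$ for all $k$. Put $A=\Bbbk M(X)$.

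Given $m$, let $G=\ZZ/p\times\ZZ/m$ and define
\begin{align*}
\chi_m:M(X)\to G,\qquad \chi_m(s)=(\chi(s),\,\ell(s)\bmod m).
\end{align*}
The element $\chi_m(x)=(1,1)$ generates $G$, so the corresponding action is faithful. Moreover, $\chi_m(\nu(kx))=0$ if and only if $qm$ divides $k$.

Consider the invariants $s_i=\nu(iqm\,x)$ for $i\geq 1$, and suppose that $s_i=s's''$ in $M(X)$. Then $s'=\nu(kx)$ for some $k$. If either $s'$ or $s''$ is invariant then both are, and so $qm$ divides the lengths of both. Hence $s_i$ has no invariant left or right divisor whose length lies strictly between $0$ and $qm$.

Let $R=A^G$ and let $B$ be the subalgebra generated by the invariants of degree at most $C|G|$. Note that $C|G|<qm$. The space $B_{\geq 1}R$ is spanned by elements of $M(X)$ which have a nontrivial invariant left divisor of length at most $C|G|$. Therefore the $s_i$ are linearly independent in $R/B_{\geq 1}R$, and $R$ is not a finitely generated left $B$-module. The same argument with right divisors applies to $R/RB_{\geq 1}$.
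\end{proof}

To pass to arbitrary groups we induce from a subgroup, as Schmid does in the commutative case, \cite{schmid}.

\begin{corollary} \label{cor:AllGroups}
Let $G$ be a nontrivial finite group and let $C\geq 1$. Then $G$ acts faithfully on a structure algebra $A$ in such a way that $A^G$ is not a finitely generated left or right module over the subalgebra generated by the invariants of degree at most $C|G|$.
\end{corollary}
\begin{proof}
Let $P\leq G$ be a subgroup of prime order and index $k$. Apply Theorem \ref{thm:Cyclic}, with $m=1$ and with $Ck$ in place of $C$, to obtain a faithful action of $P$ on some $A'=\Bbbk M(X')$.

Let $X$ be the disjoint union of $k$ copies of $X'$, with $x*y=y$ when $x$ and $y$ lie in different copies. This is a cycle set, and its structure algebra is $A=(A')^{\otimes k}$. Choose left coset representatives $1=g_1,\dots,g_k$ for $P$ in $G$. If $g\in G$ and $gg_i=g_{i'}h$ with $h\in P$, let $g$ map the $i$th tensor factor to the $i'$th by means of $h$. This defines a faithful action of $G$ on $A$.

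Let $\rho:A\to A'$ be the graded homomorphism which is the identity on the first factor and kills the positive degree elements of the others. It is $P$-equivariant, so $\rho(A^G)\subseteq(A')^P$. If $r\in(A')^P$ has positive degree, then $\sum_i g_i(r\otimes 1\otimes\dots\otimes 1)$ is $G$-invariant and maps to $r$. Hence $\rho$ restricts to a graded surjection $A^G\to(A')^P$.

If $A^G$ were a finitely generated module over the subalgebra generated in degrees at most $C|G|=Ck|P|$, then the same would be true of $(A')^P$, contrary to the choice of $A'$.
\end{proof}

\section{A sharp bound for multipermutation solutions}

Throughout this section, $G=\ZZ/q_1\times\dots\times\ZZ/q_r$, where $r\geq 1$ and each $q_i>1$ is a power of a fixed prime $p$. Write $\delta(G)=\sum_i(q_i-1)$.

We need the following version of the Chevalley--Warning theorem. It is well known (compare \cite{olson,schanuel,wilson}), and we include the short proof.

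\begin{lemma} \label{lem:Chevalley}
Let $f:\NN^X\to G$ have degree at most $d$, and let $x_1,\dots,x_k\in X$, not necessarily distinct, where $k>d\,\delta(G)$. Then the map
\begin{align*}
F:\{0,1\}^k\to G,\qquad F(z)=f(z_1x_1+\dots+z_kx_k)
\end{align*}
takes no value exactly once.
\end{lemma}
\begin{proof}
Translation by $x$ is the operator $1+\partial_x$, so $F(z)=\big(\prod_{l}(1+z_l\partial_{x_l})f\big)(0)$. Expanding this product shows that the $i$th component of $F$ is the reduction modulo $q_i$ of a polynomial $F_i\in\NN[z_1,\dots,z_k]$ of degree at most $d$.

Fix $g\in G$, and represent its $i$th component by a negative integer $g_i$. By Lucas's theorem, if $t\geq 1$ then $\binom{t-1}{q_i-1}$ is congruent modulo $p$ to $1$ when $q_i\mid t$, and to $0$ otherwise. Hence the polynomial
\begin{align*}
Q(z)=\prod_{i=1}^r\binom{F_i(z)-g_i-1}{q_i-1}
\end{align*}
takes integer values on $\{0,1\}^k$, and it is congruent modulo $p$ to the indicator function of $F^{-1}(g)$.

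The degree of $Q$ is at most $d\,\delta(G)<k$, so each of its monomials omits a variable. Therefore $\sum_{z}(-1)^{z_1+\dots+z_k}Q(z)=0$. If $F^{-1}(g)$ were a single point, this sum would be congruent to $\pm 1$ modulo $p$.
\end{proof}

\begin{theorem} \label{thm:Sharp}
Let $d\geq 1$.
\begin{enumerate}
\item If $X$ has depth at most $d$ and $G$ acts diagonally on $A=\Bbbk M(X)$, then each of $\beta(A^G)$, $\tau_G(A)$ and $\tau^{\op}_G(A)$ is at most $1+d\,\delta(G)$.
\item There are a cycle set $X$ of depth at most $d$ and a faithful diagonal action of $G$ on $A=\Bbbk M(X)$ with $\beta(A^G)=1+d\,\delta(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Proposition \ref{prop:Polynomial}, the weight map $f$ has degree at most $d$. Let $a=x_1+\dots+x_k$ with $k>d\,\delta(G)$. Applying Lemma \ref{lem:Chevalley} to the value $F(0,\dots,0)$ shows that $a$ is not zero-free. Applying it to the value $F(1,\dots,1)$ gives some $b<a$ with $f(b)=f(a)$. The result now follows from Lemma \ref{lem:Dictionary}.

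(2) Let $Y$ consist of an element $y$ together with disjoint blocks $B_{il}$ of size $d$, for $1\leq i\leq r$ and $1\leq l\leq q_i-1$. Thus $|Y|=1+d\,\delta(G)$. For $a\in\NN^Y$, put
\begin{align*}
P_{il}(a)=\prod_{x\in B_{il}}a_x,\qquad O_{il}(a)=1-\prod_{x\in B_{il}}(1-a_x).
\end{align*}
Let $\eta=(-1)^{d-1}$, so that $O_{il}-\eta P_{il}$ has degree less than $d$. Define $f:\NN^Y\to G$ by letting its $i$th component be the reduction modulo $q_i$ of
\begin{align*}
f_i(a)=(1-a_y)\sum_{l}O_{il}(a)+\eta\,a_y\Big(1+\sum_lP_{il}(a)\Big).
\end{align*}
The terms of degree $d+1$ cancel, so $f$ has degree at most $d$, and $f(0)=0$.

Suppose that every coordinate of $a$ is $0$ or $1$. If $a_y=0$, then $f_i(a)$ is the number of blocks $B_{il}$ which meet the support of $a$. This is at most $q_i-1$, so $f(a)=0$ only when $a=0$. If $a_y=1$, then $\eta f_i(a)$ is one more than the number of blocks $B_{il}$ contained in the support of $a$. In this case $f(a)=0$ precisely when $a$ has full support.

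Hence $\sum_{x\in Y}x$ is a minimal zero of $f$. Theorem \ref{thm:Universal} and Lemma \ref{lem:Dictionary} now give an action with $\beta(A^G)\geq|Y|$, and equality holds by part (1). The action is faithful because $f$ sends each element of $B_{i1}$ to the $i$th standard generator of $G$.
\end{proof}

\section{Left and right saturation degrees}

Let $X=\{x_0,x_1,x_2,t\}$, with subscripts read modulo $3$. We make $X$ into a cycle set by declaring that
\begin{align*}
x_i*x_j=x_{j+1},\qquad x_i*t=t,\qquad \psi_t=\id.
\end{align*}
The relations of $M(X)$ say that $t$ is central and that $x_ix_{j+1}=x_jx_{i+1}$. Thus the structure algebra is
\begin{align*}
A=\frac{\Bbbk\langle x_0,x_1,x_2\rangle}{\langle\, x_0^2-x_2x_1,\; x_1^2-x_0x_2,\; x_2^2-x_1x_0\,\rangle}\,[t],
\end{align*}
a polynomial extension of the Sklyanin algebra which serves as the running example in \cite{crawford}.

Let $m\geq 1$ be coprime to $3$ and put $G=\ZZ/3\times\ZZ/m\times\ZZ/m$. There are surjective homomorphisms $\chi_+,\chi_-:M(X)\to G$ given by
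\begin{align*}
\chi_\pm(x_i)=(i-1,1,0),\qquad \chi_\pm(t)=(\pm m,0,1).
\end{align*}

\begin{theorem} \label{thm:LeftRight}
For the action of $G$ on $A$ defined by $\chi_-$, we have $\tau_G(A)=4m$ and $\tau^{\op}_G(A)=5m-1$.
\end{theorem}
\begin{proof}
The assignments $x_i\mapsto x_{2-i}$ and $t\mapsto t$ extend to an anti-automorphism of $M(X)$, and this interchanges $\chi_+^{-1}(0)$ and $\chi_-^{-1}(0)$. Hence the left saturation degree for $\chi_-$ equals the right saturation degree for $\chi_+$. By Lemma \ref{lem:Dictionary}, we must show that the longest zero-free vector has length $5m-2$ for $\chi_-$, and length $4m-1$ for $\chi_+$.

Given $u=x_{i_1}+\dots+x_{i_k}$, write $\sigma(u)=i_1+\dots+i_k\in\ZZ/3$. We have
\begin{align*}
\nu(u+lt)=x_{i_1}x_{i_2+1}\cdots x_{i_k+k-1}\,t^l.
\end{align*}
Since $\binom k2-k\equiv-k^2\pmod 3$, it follows that
\begin{align*}
\chi_\pm(\nu(u+lt))=\big(\sigma(u)-|u|^2\pm ml,\;|u|,\;l\big).
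\end{align*}
Define
\begin{align*}
V(u)=\{\,\sigma(v)-|v|^2\mid 0<v\leq u \text{ and } m \text{ divides } |v|\,\}\subseteq\ZZ/3.
\end{align*}
As $m^2\equiv 1\pmod 3$, the vector $u+lt$ is zero-free for $\chi_\pm$ if and only if one of the following holds:
\begin{align}
l<m \text{ and } 0\notin V(u);\qquad
l<2m \text{ and } V(u)\subseteq\{\pm 1\};\qquad
l<3m \text{ and } V(u)=\emptyset. \label{eqn:Cases}
\end{align}
Here $\{\pm1\}$ means the singleton $\{1\}$ for $\chi_+$ and the singleton $\{-1\}$ for $\chi_-$.

We now bound $|u|$ in each case. Call a vector of length $m$ a \emph{block}. Note that $|v|^2\equiv 1$ when $v$ is a sum of one or two blocks, and $|v|^2\equiv 0$ when it is a sum of three.

Suppose that $0\notin V(u)$. Then every block $v\leq u$ has $\sigma(v)\in\{0,2\}$. If $v+v'\leq u$ for blocks $v$ and $v'$, then at most one of them has $\sigma=2$. If $v+v'+v''\leq u$ for three blocks, then they cannot all have $\sigma=0$, so their values of $\sigma$ are $0,0,2$ in some order. We draw three conclusions.
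\begin{enumerate}
\item If $0\notin V(u)$, then $|u|\leq 3m$. Otherwise, choose $v\leq u$ of length $3m+1$. Removing any one summand from $v$ leaves a vector with $\sigma=2$, so all summands of $v$ are equal. But then $3m$ of them have $\sigma=0$, a contradiction. The bound is attained by $u=(3m-1)x_0+x_2$.
\item If $V(u)\subseteq\{-1\}$, then every block $v\leq u$ has $\sigma(v)=0$, and so $|u|\leq 3m-1$. The bound is attained by $u=(3m-1)x_0$.
\item If $V(u)\subseteq\{1\}$, then every block $v\leq u$ has $\sigma(v)=2$, and so $|u|\leq 2m-1$.
\end{enumerate}
Finally, $V(u)=\emptyset$ if and only if $|u|\leq m-1$.

For either sign, the greatest value of $|u|+l$ is therefore $4m-1$ in the first case of \eqref{eqn:Cases} and $4m-2$ in the third. In the second case it is $5m-2$ for $\chi_-$, and at most $4m-2$ for $\chi_+$. The result follows.
\end{proof}

The smallest instance in which the two degrees differ is $m=2$. Here a group of order $12$ acts with $\tau_G(A)=8$ and $\tau^{\op}_G(A)=9$.

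\section{Examples}

\subsection{Examples from polynomials in one variable}

We first explain how the previously known failures of Noether's bound fit into our construction.

\begin{example}
Let $Y$ be a single point and let $f(k)=\binom k2\bmod 2$. In the proof of Proposition \ref{prop:Step} we have $j=c=1$ and $D=\ZZ/2$. The output is the cycle set $X=\{x_0,x_1\}$ with $x_i*x_j=x_{j+1}$, together with the homomorphism $\chi(x_i)=i$. Its structure algebra is
\begin{align*}
\Bbbk\langle x_0,x_1\rangle/\langle x_0^2-x_1^2\rangle\cong\Bbbk_{-1}[u,v].
\end{align*}
We have $\chi(\nu(kx_i))=ki+\binom k2$.

Let $m$ be odd, and let $\ZZ/2\times\ZZ/m$ act as in the proof of Theorem \ref{thm:Cyclic}. Then $3mx_1$ is a minimal zero when $m\equiv 1\pmod 4$, and $3mx_0$ is a minimal zero when $m\equiv 3\pmod 4$. Thus a cyclic group of order $2m$ requires a generator of degree $3m$, which is the ratio found in \cite{fkmp}. For $m=1$, the bound $\beta=3$ is the case $d=|G|=2$ of Theorem \ref{thm:Sharp}.
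\end{example}

The next example shows that Theorem \ref{thm:Sharp} does not extend to all abelian groups. The polynomial is the one used by Barrington--Beigel--Rudich \cite{bbr} to represent the OR function modulo a composite number.

\begin{example} \label{ex:Composite}
Let $G=\ZZ/p_1\times\dots\times\ZZ/p_r$, where the $p_i$ are distinct primes, and suppose that $d+1\geq\max_ip_i$. Let $q_i$ be the largest power of $p_i$ not exceeding $d+1$. The map $(f_{q_1},\dots,f_{q_r}):\NN\to G$ has degree at most $d$, and its smallest positive zero is $q_1\cdots q_r$. By Theorem \ref{thm:Universal}, $G$ acts faithfully and diagonally on a structure algebra $A$, coming from a cycle set of depth at most $d$, with
\begin{align*}
\beta(A^G)\geq q_1\cdots q_r>\frac{(d+1)^r}{|G|}.
\end{align*}
For the cyclic group of order $6$, the growth in $d$ is therefore at least quadratic.
\end{example}

\subsection{Growth with the global dimension}

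The cycle sets produced by Theorem \ref{thm:Universal} are very large, since each application of Proposition \ref{prop:Step} increases the size exponentially. For the group of order $2$, Rump's construction of cycle sets from radical rings \cite{rump2007} gives smaller examples.

\begin{proposition}
For each $k\geq 2$, there is a structure algebra $A$ of global dimension $n\leq 32^k$ on which $G=\ZZ/2$ acts diagonally with
\begin{align*}
\beta(A^G)\geq k\geq\tfrac15\log_2n.
\end{align*}
On the other hand, every diagonal action of a finite abelian group $G$ on a structure algebra $A$ of global dimension $n$ satisfies $\beta(A^G)\leq n^2|G|$.
\end{proposition}
\begin{proof}
Let $J$ be the nilpotent ring of $k\times k$ matrices over $\FF_2[\varepsilon]/(\varepsilon^2)$ which are strictly upper triangular modulo $\varepsilon$. Let $X\subseteq J\times J$ consist of the pairs of matrices which are both supported in the same single column. Then $|X|\leq k\cdot 16^k\leq 32^k$.

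The set $X$ is stable under left multiplication by the group $1+(J\times J)$, so we may define $x*y=(1+x)^{-1}y$. The identity
\begin{align*}
(1+x)(1+x*y)=1+x+y
\end{align*}
shows that $X$ is a cycle set and that $x\mapsto 1+x$ extends to a homomorphism $\phi:M(X)\to 1+(J\times J)$. We have $\psi_a(x)=\phi(\nu(a))^{-1}x$, and so $\phi(\nu(a+x))=\phi(\nu(a))+x$. Hence $\phi(\nu(a))-1$ is the result of evaluating the formal sum $a$ in the ring $J\times J$.

Define a homomorphism $\chi:M(X)\to\ZZ/2$ by
\begin{align*}
\det(g)\det(g')=1+\varepsilon\chi(s),\quad\text{where }\phi(s)=(g,g').
\end{align*}
In terms of matrix units, let $u_i=E_{i,i+1}$ for $i<k$ and $u_k=\varepsilon E_{k,1}$. For $I\subseteq\{1,\dots,k\}$, put $g_I=1+\sum_{i\in I}u_i$. Then $\det g_I=1+\varepsilon$ if $I=\{1,\dots,k\}$, and $\det g_I=1$ otherwise.

Let $g=g_{\{1,\dots,k\}}$ and $x_i=(u_i,g^{-1}u_i)\in X$. Writing $I^c$ for the complement of $I$, we have
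\begin{align*}
\phi\Big(\nu\Big(\sum_{i\in I}x_i\Big)\Big)=(g_I,\;g^{-1}g_{I^c}).
\end{align*}
Thus the weight of $\sum_{i\in I}x_i$ is zero precisely when $I$ or $I^c$ is empty. Hence $x_1+\dots+x_k$ is a minimal zero, which proves the first statement.

For the second, let $X$ be any cycle set of size $n$. The map $T(x)=x*x$ is a permutation of $X$ by \cite[Theorem 2]{rump2005}, and \eqref{eqn:IStructure} gives $\psi_{lx}(x)=T^l(x)$. Given $x\in X$, choose $1\leq l\leq n$ with $T^l(x)=x$. Then $\nu(l|G|x)=\nu(lx)^{|G|}$ is invariant. Therefore every coordinate of a zero-free vector is less than $n|G|$, and the bound follows from Lemma \ref{lem:Dictionary}.
\end{proof}

\end{document}
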